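\documentclass[10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Lp}{\mathrm L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\F}{\mathcal F}
\newcommand{\gE}{\gamma_{\mathrm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The enhanced area-law in a vanishing field and its next term]{The enhanced area-law for fermions in a vanishing magnetic field in dimension two, and its next term}
\author{Claude}
\date{Autonomous unpublished manuscript}
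\keywords{Area laws, Landau Hamiltonian, Szeg\H{o} asymptotics, counting statistics}
\subjclass[2020]{Primary 47B35; Secondary 47B10, 45M05, 81P42}

\begin{document}

\begin{abstract}
Let $P_B(L\Lambda)$ be the Fermi projection of the Landau Hamiltonian in $\R^2$, with field strength $B\ge0$ and Fermi energy $\mu>0$, localised to the scaled set $L\Lambda$. Pfeiffer and Spitzer conjectured that $\tr f(P_B(L\Lambda))$ is asymptotic to an explicit multiple of $L\ln\min\{\sqrt\mu L,\mu/B\}$ as $L\to\infty$ and $B\to0$, for every bounded Lipschitz domain $\Lambda$ and every H\"older-continuous $f$ with $f(0)=f(1)=0$. We prove this conjecture in full. For functions that are smooth inside $(0,1)$, among them all R\'enyi entropy functions, we also compute the next term and obtain an explicit expansion with remainder $o(L)$, again without any relation between $L$ and $B$. This term describes the crossover between the two area laws, and it appears to be new even for $B=0$. For the von Neumann entropy, both results hold for all sets of finite measure and finite perimeter. The main step is to show that the cumulants of the local particle number beyond the second obey a strict area-law, uniformly in $B$.
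\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The entanglement entropy (EE) of the ground state of an ideal Fermi gas in the plane is sensitive to a magnetic field. Without a field, the EE of a region of diameter $L$ is of the order $L\ln(L)$. Gioev and Klich \cite{GK} predicted this enhanced area-law from a conjecture of Widom \cite{W82}. Sobolev \cite{Sob} proved Widom's conjecture, and Leschke, Sobolev and Spitzer \cite{LSS14} deduced the formula for the EE. In a fixed constant field, the EE is only of the order $L$, see \cite{CE,LSS21}. This paper is about the passage from one law to the other as the field is switched off.

The theory without a field has advanced recently. Fournais, Larsen, Seiringer and Solovej \cite{FLSS} extended the Widom--Sobolev formula to sets of finite perimeter, and Kulikov and Larsen \cite{KuL} treated very rough test functions when one of the two sets is a finite union of parallelepipeds. For semiclassical Schr\"odinger operators with an electric potential, Deleporte and Lambert \cite{DL} found the asymptotics of the particle number variance, and Ma and Zheng \cite{MZ} that of the EE. For the EE, these works identify the coefficient of the logarithmic term, but not the term after it.

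For $B\ge0$, the Landau Hamiltonian on $\Lp^2(\R^2)$ is
\begin{equation}
H_B\coloneqq v_1^2+v_2^2\,,\qquad v_1\coloneqq-i\partial_1-Bx_2/2\,,\quad v_2\coloneqq-i\partial_2+Bx_1/2\,.
\end{equation}
We fix $\mu>0$ and write $P_B\coloneqq1(H_B\le\mu)$ and $P_B(\Omega)\coloneqq1_\Omega P_B1_\Omega$ for $\Omega\subset\R^2$. The R\'enyi EE of order $\alpha>0$ is $\tr h_\alpha(P_B(\Omega))$, where $h_\alpha(t)\coloneqq(1-\alpha)^{-1}\ln(t^\alpha+(1-t)^\alpha)$. The limit $h_1(t)\coloneqq-t\ln(t)-(1-t)\ln(1-t)$ gives the von Neumann EE.

Pfeiffer and Spitzer \cite{PS} studied $\tr f(P_B(L\Lambda))$ in the joint limit $L\to\infty$, $B\to0$. They conjectured formula \eqref{eq:conj} below for bounded Lipschitz domains and H\"older-continuous $f$ with $f(0)=f(1)=0$, see \cite[Conjecture 1.1]{PS}. They proved it for $f(t)=t(1-t)$ and piecewise $\mathsf C^2$-smooth $\Lambda$. For other polynomials they proved it in three cases: for piecewise $\mathsf C^1$-smooth $\Lambda$ if $L\le CB^{-2/5}$, for $\mathsf C^2$-smooth $\Lambda$ if $B^{-2}\le CL$, and for polygons if $B^{-1}\le CL/\ln(L)$. In the last two cases their remainder is $\mathcal O(L\ln\ln(1/B))$. We are not aware of later progress on the conjecture.

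We call a set $\Lambda\subset\R^2$ of positive measure and a number $\gamma$ an \emph{admissible pair} if one of the following holds.
\begin{description}
\item[Condition A] $\gamma>0$, the set $\Lambda$ is bounded and open, and for every $r\in(0,1]$ its boundary can be covered by $C/r$ disks of radius $r$. This includes all bounded Lipschitz domains.
\item[Condition B] $\gamma>1/2$, and $\Lambda$ has finite measure and finite perimeter.
\end{description}
In both cases $|\partial\Lambda|$ denotes the perimeter. Our first main result contains the conjecture.

\begin{theorem}\label{thm:conj}
Let $(\Lambda,\gamma)$ be admissible, and let $f\colon[0,1]\to\C$ be Riemann integrable with $|f(t)|\le C(t(1-t))^\gamma$. Put $N\coloneqq\min\{\sqrt\mu L,\mu/B\}$. Then
\begin{equation}\label{eq:conj}
\tr f(P_B(L\Lambda))=\frac{2\sqrt\mu}{\pi}\,|\partial\Lambda|\,\mathsf I(f)\,L\ln(N)+o(L\ln(N))
\end{equation}
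as $L\to\infty$ and $B\to0$ at arbitrary rates, where
\begin{equation}
\mathsf I(f)\coloneqq\frac1{4\pi^2}\int_0^1\frac{f(t)}{t(1-t)}\dd t\,.
\end{equation}
\end{theorem}

Our second main result, Theorem \ref{thm:two}, reduces the remainder to $o(L)$ for test functions that are smooth inside $(0,1)$. Let $b\coloneqq BL/(2\sqrt\mu)$ be the ratio of $L$ to the cyclotron diameter, let $e_\theta\coloneqq(\cos\theta,\sin\theta)$, and let $\psi$ be the digamma function. We define
\begin{align}
\mathsf A_\Lambda(r)&\coloneqq\frac1{2r}\int_0^{2\pi}|\Lambda\setminus(\Lambda+re_\theta)|\dd\theta\,,\\
\mathsf W_\Lambda(L,B)&\coloneqq\int_{1/(\sqrt\mu L)}^{1/b}\frac{\mathsf A_\Lambda(r)}{r\sqrt{1-b^2r^2}}\dd r\,,\\
\mathsf J(f)&\coloneqq\frac1{4\pi^2}\int_0^1\frac{f(t)}{t(1-t)}\Big[3\ln(2)-3-\re\psi\Big(\frac12+\frac i{2\pi}\ln\frac{1-t}t\Big)\Big]\dd t\,.
\end{align}
The expansion then reads
\begin{equation}\label{eq:two}
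\tr f(P_B(L\Lambda))=\frac{2\sqrt\mu}\pi\,L\,\Big[\mathsf I(f)\,\mathsf W_\Lambda(L,B)+\mathsf J(f)\,|\partial\Lambda|\Big]+o(L)\,.
\end{equation}
The value $B=0$ is allowed throughout. In that case \eqref{eq:two} gives the term after the logarithm in the Widom--Sobolev formula for the planar Fermi gas.

Our third main result, Theorems \ref{thm:bound} and \ref{thm:limit}, concerns the number of particles in $L\Lambda$. Its cumulant generating function is quadratic up to a term of the order $L$, which we bound and compute. Together with an expansion of the variance, this implies the other two results.

These statements have precursors in physics. Klich and Levitov \cite{KL} expressed the EE through the cumulants. Calabrese, Mintchev and Vicari \cite{CMV} observed that, by Widom's formula, only the variance contributes to leading order. Smith, Le Doussal, Majumdar and Schehr \cite{SLMS} predicted the higher cumulants and the subleading EE for balls without a magnetic field. The analogue of $\mathsf J$ in dimension one is the constant of Jin and Korepin \cite{JK}.

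The proof smooths $1_{L\Lambda}$ over a length $r$ and lets $r$ run from $0$ to $\infty$. Each dyadic range of $r$ between $1$ and $N$ contributes an amount of the order $L$ to the variance. We show that it contributes only $\mathcal O(Lr^{-1/7})$ to the higher cumulants. The algebra behind this cancellation, a splitting into triangular parts whose commutators are under control, comes from operator proofs of the strong Szeg\H{o} theorem and of central limit theorems, see \cite{W76,BD}. Here the splitting is built from the time evolution of $H_B$ (Lemma \ref{lem:split}). We do not use the Widom--Sobolev formula. The constant $\mathsf J(f)$ is identified through a one-dimensional theorem of Basor and Widom \cite{BW}.

In Appendix \ref{sec:remarks} we show that the number $1/2$ in Condition B cannot be lowered, and we mention what remains open.

\subsection{Notation and preliminary definitions}

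We write $D_R(x)$ for the open disk of radius $R$ about $x$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. Scalar products are linear in the second argument, and functions are identified with multiplication operators. Constants $C,c>0$ may change from line to line. Unless indicated, they do not depend on $B$, $L$, or the parameters $\lambda,r,R,T$ introduced later.

Let $\Lambda$ have finite measure and finite perimeter; under Condition A this follows from \cite[Proposition 3.62]{AFP}. We denote its reduced boundary by $\partial^*\Lambda$, its outer normal by $n$, and the one-dimensional Hausdorff measure by $\mathcal H$. By De Giorgi's theorem \cite[Theorem 3.59]{AFP}, we have $\nabla1_\Lambda=-n\,\mathcal H|_{\partial^*\Lambda}$ and $|\partial\Lambda|=\mathcal H(\partial^*\Lambda)$, and for $y\in\partial^*\Lambda$
\begin{equation}\label{eq:blowup}
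L(\Lambda-y)\to\{x:x\cdot n(y)<0\}\quad\text{locally in measure as }L\to\infty\,.
\end{equation}
The function $r\mapsto|\Lambda\setminus(\Lambda+re_\theta)|$ is Lipschitz with constant $\frac12\int_{\partial^*\Lambda}|n\cdot e_\theta|\dd\mathcal H$, and this constant is its right derivative at $0$, see \cite{Gal}. Integration over $\theta$ gives
\begin{equation}\label{eq:A}
0\le\mathsf A_\Lambda(r)\le\min\{|\partial\Lambda|,\pi|\Lambda|/r\}\,,\qquad|r\mathsf A_\Lambda'(r)|\le2|\partial\Lambda|\,,\qquad\mathsf A_\Lambda(0+)=|\partial\Lambda|\,.
\end{equation}

\subsection{Reduction to \texorpdfstring{$\mu=1$}{mu=1}, introduction of \texorpdfstring{$d$}{d}}

For $B>0$, let $K$ be the number of Landau levels $B(2\ell+1)$, $\ell=0,1,\dots$, that do not exceed $\mu$. Replacing $\mu$ by $2KB$ leaves $P_B$ unchanged and moves $\mu$ by at most $B$. From \eqref{eq:A} and
\begin{equation}\label{eq:Wu}
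\mathsf W_\Lambda(L,B)=\int_{B/(2\mu)}^1\frac{\mathsf A_\Lambda(u/b)}{u\sqrt{1-u^2}}\dd u
\end{equation}
we see that the main terms of \eqref{eq:conj} and \eqref{eq:two} change by $\mathcal O(LB\ln(1/B))=o(L)$. Moreover, both formulas are invariant under the dilation $(\mu,B,L)\mapsto(1,B/\mu,\sqrt\mu L)$. In all proofs we therefore assume
\begin{equation}\label{eq:norm}
\mu=1\,,\qquad B=2/d\,,\qquad d\in\{4,8,12,\dots\}\cup\{\infty\}\,,\qquad L\ge1\,.
\end{equation}
Here $d=4K$ is the cyclotron diameter and $N=\min\{L,d/2\}$. We abbreviate $H\coloneqq H_B$ and $P\coloneqq P_B$.

\section{Preliminary results on the Fermi projection}

Let $\mathcal N$ be the density of states measure. It equals $\frac B{2\pi}\sum_{\ell\ge0}\delta_{B(2\ell+1)}$ for $B>0$, and $1/(4\pi)$ times Lebesgue measure on $[0,\infty)$ for $B=0$. For bounded $\varphi\in\Lp^2(\mathcal N)$, the operator $\varphi(H)$ has an integral kernel with
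\begin{equation}\label{eq:dos}
\int|\varphi(H)(x,y)|^2\dd y=\int|\varphi|^2\dd\mathcal N\qquad\text{for all }x\,.
\end{equation}
By \eqref{eq:norm}, the Landau levels lie at odd multiples of $B$ from the Fermi energy. Hence
\begin{equation}\label{eq:shell}
\mathcal N([0,1])=\frac1{4\pi}\,,\qquad\mathcal N([1-\eta,1+\eta])\le\eta\quad\text{for all }\eta>0\,.
\end{equation}
In particular, $(H+1)^{-1}$ maps $\Lp^2$ boundedly into the bounded continuous functions, and $\|(H+1)^{-1}h\|_2\le C\|h\|_{\Lp^2}$, both uniformly in $d$.

We use the symbol $v^\#$ for any product of the operators $v_1,v_2$. If it has at most $k$ factors, then
\begin{equation}\label{eq:v}
\|v^\#(H+1)^{-k/2}\|\le C_k\,.
\end{equation}
Indeed, the ladder operators $A=v_1\pm iv_2$ shift the energy by $2B\le1$ and satisfy $A^*A\le H+1$.

The kernel of $P$ is $P(x,y)=e^{iB(x_1y_2-x_2y_1)/2}p(|x-y|)$ with
\[
p(r)=\frac1{\pi d}\,e^{-r^2/(2d)}\mathcal L^{(1)}_{K-1}(r^2/d)\quad(d<\infty)\,,\qquad p(r)=\frac{J_1(r)}{2\pi r}\quad(d=\infty)\,,
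\]
where $\mathcal L^{(1)}_{K-1}$ is a Laguerre polynomial and $J_1$ a Bessel function. With $k_x\coloneqq P(\cdot,x)$ we have $\|k_x\|^2=1/(4\pi)$, $|p|\le1/(4\pi)$, and
\begin{equation}\label{eq:PhP}
PhP=\int h(x)\,|k_x\rangle\langle k_x|\dd x\qquad\text{for }h\in\Lp^1(\R^2)\,.
\end{equation}
We need the classical uniform asymptotics of these special functions \cite[\S10.17, \S18.15(iv)]{DLMF}, in the form derived in \cite[Proposition 2.2, Lemmas 2.3 and 2.10]{PS}.

\begin{proposition}\label{prop:kernel}
Put $U(r)\coloneqq2\pi r^{3/2}|1-r^2/d^2|^{1/4}p(r)$ and $\omega(r)\coloneqq\int_0^r\sqrt{1-s^2/d^2}\dd s$. Then, uniformly in $d$,
\begin{align*}
U(r)&=\sqrt{2/\pi}\cos\big(\omega(r)-\tfrac{3\pi}4\big)+\mathcal O\Big(\frac1r+\frac1{1+d(1-r/d)^{3/2}}\Big)&&\text{if }1\le r<d\,,\\
|U(r)|&\le C\exp\big(-cd(r/d-1)^{3/2}\big)&&\text{if }r>d\,.
\end{align*}
Moreover, $p(r)\to J_1(r)/(2\pi r)$ pointwise as $d\to\infty$.
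\end{proposition}

Integrating these bounds (compare \cite[Lemma 2.12]{PS}), we obtain
\begin{equation}\label{eq:tail}
\int_{|z|>r}p(|z|)^2\dd z\le\frac C{1+r}\,e^{-2cr/d}\qquad(r\ge0)\,.
\end{equation}
Consequently, for $R\ge1$,
\begin{align}
\int\min\{1,|z|/R\}^2\,p(|z|)^2\dd z&\le C/R\,,\label{eq:m2}\\
\int\min\{1,|z|/R\}\,p(|z|)^2\dd z&\le C\ln(2\min\{R,d\})/R\,,\label{eq:m1}\\
\int|z|^2e^{c|z|/d}\,p(|z|)^2\dd z&\le Cd\,.\label{eq:mexp}
\end{align}

\section{On the variance of the particle number}

The variance of the number of particles in $L\Lambda$ is $V\coloneqq\tr P(L\Lambda)(1-P(L\Lambda))$. The following theorem refines \cite[Theorem 3.1]{PS}, and its proof starts from the same integral.

\begin{theorem}\label{thm:var}
Let $\Lambda$ have finite measure and finite perimeter, and assume \eqref{eq:norm}. Then $V\le CL\ln(2N)$. As $L,d\to\infty$,
\begin{align}
V&=\frac L{2\pi^3}\Big[\mathsf W_\Lambda(L,B)+(\gE+3\ln(2)-2)|\partial\Lambda|\Big]+o(L)\,,\label{eq:var}\\
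\mathsf W_\Lambda(L,B)&=\int_{1/L}^{N/L}\mathsf A_\Lambda(r)\,\frac{\mathrm dr}r+\mathcal O(1)=|\partial\Lambda|\ln(N)+o(\ln(N))\,,\label{eq:W}
\end{align}
where $\gE$ is Euler's constant.
\end{theorem}

\begin{proof}
We have
\begin{equation}\label{eq:Vint}
V=\int_{L\Lambda}\int_{\R^2\setminus L\Lambda}p(|x-y|)^2\dd y\dd x=L\int_0^\infty2r^2p(r)^2\,\mathsf A_\Lambda(r/L)\dd r\,.
\end{equation}
The upper bound follows from \eqref{eq:A} and from \eqref{eq:m1} with $R=L$. Next,
\[
\mathsf W_\Lambda(L,B)=\int_1^d\frac{\mathsf A_\Lambda(r/L)}{r\omega'(r)}\dd r\,.
\]
By \eqref{eq:A}, the range $r>N$ contributes $\mathcal O(1)$, and replacing $\omega'$ by $1$ on $[1,N]$ costs $\mathcal O(1)$. This is the first equality in \eqref{eq:W}. The second holds because $N/L\le1$ and $\mathsf A_\Lambda(0+)=|\partial\Lambda|$.

For \eqref{eq:var}, fix $X\ge4$ and let $d\ge2X$. On $[X,d)$, Proposition \ref{prop:kernel} gives
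\[
2r^2p(r)^2=\frac1{2\pi^3r\omega'(r)}\Big[1-\sin(2\omega(r))+\mathcal O\Big(\frac1r+\frac1{1+d(1-r/d)^{3/2}}\Big)\Big]\,.
\]
The error term, and the range $r>d$, contribute $\mathcal O(1/X+d^{-1/3})$ to $V/L$. For the sine term we put $d'\coloneqq d-d^{2/3}$. The interval $[d',d]$ contributes $\mathcal O(d^{-1/6})$. On $[X,d']$ we integrate by parts, which bounds the contribution by the supremum plus the total variation of
\[
r\mapsto\frac{\mathsf A_\Lambda(r/L)}{r(1-r^2/d^2)}\,.
\]
By \eqref{eq:A}, these are $\mathcal O(1/X)$ on $[X,d/2]$ and $\mathcal O(d^{-1/3})$ on $[d/2,d']$. For $d=\infty$, only the terms $\mathcal O(1/X)$ occur. On $[0,X]$ we use dominated convergence. Altogether,
\[
\limsup_{L,d\to\infty}\Big|\frac{2\pi^3V}L-\mathsf W_\Lambda(L,B)-|\partial\Lambda|\Big(\pi\int_0^XJ_1(r)^2\dd r-\ln(X)\Big)\Big|\le\frac CX\,.
\]
We let $X\to\infty$ and apply Lemma \ref{lem:bessel}.
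\end{proof}

\section{General test functions: Overview}

Let $\mathcal T_\gamma$ be the set of functions $f\colon[0,1]\to\C$ with $f(0)=f(1)=0$ that are $\mathsf C^6$-smooth on $(0,1)$ and satisfy $|f^{(j)}(t)|\le C(t(1-t))^{\gamma-j}$ for $0\le j\le6$. In terms of
\[
f_*(s)\coloneqq f\big(1/(1+e^s)\big)\,,\qquad s\in\R\,,
\]
this means $|f_*^{(j)}(s)|\le Ce^{-\gamma|s|}$ for $0\le j\le6$. Note that $\int f_*(s)\dd s=4\pi^2\mathsf I(f)$.

\begin{theorem}\label{thm:two}
Let $(\Lambda,\gamma)$ be admissible, $f\in\mathcal T_\gamma$ and $\mu>0$. Then the expansion \eqref{eq:two} holds as $L\to\infty$ and $B\to0$ at arbitrary rates, the case $B=0$ included.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item We have $h_\alpha\in\mathcal T_\gamma$ for $\gamma<\min\{\alpha,1\}$. The theorem thus covers all $\alpha>0$ for Lipschitz domains, and all $\alpha>1/2$ for sets of finite perimeter.
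\item Suppose that $\int_0^1(|\partial\Lambda|-\mathsf A_\Lambda(r))\dd r/r<\infty$. This holds for polygons and for $\mathsf C^2$-smooth domains, where $\mathsf A_\Lambda(r)=|\partial\Lambda|+\mathcal O(r)$ by \cite[Appendix C]{PS}. Then \eqref{eq:W} shows that the remainder in \eqref{eq:conj} is $\mathcal O(L)$ for $f\in\mathcal T_\gamma$. More precisely, $\mathsf W_\Lambda(L,B)=|\partial\Lambda|\ln(\sqrt\mu L)+\Phi_\Lambda(b)+o(1)$ with the crossover function
\[
\Phi_\Lambda(b)\coloneqq\int_0^\infty\Big[\frac{\mathsf A_\Lambda(r)\,1(br<1)}{\sqrt{1-b^2r^2}}-|\partial\Lambda|\,1(r<1)\Big]\frac{\mathrm dr}r\,.
\]
If in addition $BL\to\infty$, then \eqref{eq:Wu} gives
\[
\tr f(P_B(L\Lambda))=\frac{2\sqrt\mu}\pi L|\partial\Lambda|\big[\mathsf I(f)\ln(4\mu/B)+\mathsf J(f)\big]+o(L)\,.
\]
\end{enumerate}
\end{remarks}

We return to the normalisation \eqref{eq:norm}. For $\lambda$ in the strip $\Sigma\coloneqq\{\lambda\in\C:|\im\lambda|<\pi\}$ we put
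\[
\kappa\coloneqq1/\cos(\im\lambda/2)\,,\qquad M\coloneqq\kappa e^{|\lambda|}\,.
\]
For integrable $a\colon\R^2\to[0,1]$ we define
\begin{equation}\label{eq:F}
\F(\lambda,a)\coloneqq\ln\det\big(1+P(e^{\lambda a}-1)P\big)-\lambda\tr PaP-\frac{\lambda^2}2\|(1-P)aP\|_2^2\,.
\end{equation}
The determinant has no zeros in $\Sigma$, see \eqref{eq:sector} below, and we take the holomorphic logarithm that vanishes at $\lambda=0$. Thus $\F(\lambda,1_\Omega)$ generates the cumulants of order at least three of the number of particles in $\Omega$. Theorem \ref{thm:two} rests on the next two theorems, which are proved in Sections \ref{sec:bound} and \ref{sec:limit}.

\begin{theorem}\label{thm:bound}
Let $(\Lambda,\gamma)$ be admissible. Then, for all $\lambda\in\Sigma$, $L\ge1$ and $d$,
\[
|\F(\lambda,1_{L\Lambda})|\le C\kappa^4e^{\gamma|\lambda|}L\,.
\]
\end{theorem}

\begin{theorem}\label{thm:limit}
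Let $\Lambda$ have finite measure and finite perimeter. Then, locally uniformly in $\lambda\in\Sigma$,
\[
\lim_{L,d\to\infty}\frac{\F(\lambda,1_{L\Lambda})}L=\frac{|\partial\Lambda|}\pi\,\mathsf G(\lambda)\,,\qquad\mathsf G(\lambda)\coloneqq\sum_{n=1}^\infty\Big[n\ln\Big(1+\frac{\lambda^2}{4\pi^2n^2}\Big)-\frac{\lambda^2}{4\pi^2n}\Big]\,.
\]
\end{theorem}

To use them, we write the eigenvalues of $P(L\Lambda)$ in $(0,1)$, with multiplicity, as $1/(1+e^{s_k})$, and we set
\[
w_\lambda(s)\coloneqq\frac1{1+e^{s-\lambda}}-\frac1{1+e^s}\,,\qquad u(s)\coloneqq\frac1{4\cosh^2(s/2)}\,.
\]
Then $\partial_\lambda w_\lambda(s)=u(\lambda-s)$ and $\int w_\lambda(s)\dd s=\lambda$. From $\kappa|1+e^{s-\lambda}|\ge1+e^{s-\re\lambda}$ and $w_\lambda(s)=-w_{-\lambda}(-s)$ we get
\begin{equation}\label{eq:wbound}
|w_\lambda(s)|\le2\kappa\min\{1,e^{|\lambda|-|s|}\}\,.
\end{equation}
Since $P(L\Lambda)$ and $P1_{L\Lambda}P$ have the same non-zero eigenvalues,
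\begin{equation}\label{eq:Fprime}
\F'(\lambda)\coloneqq\partial_\lambda\F(\lambda,1_{L\Lambda})=\sum_kw_\lambda(s_k)-\lambda V\,.
\end{equation}
Theorem \ref{thm:bound} and Cauchy's estimate on a disk of radius $c/\kappa$ give, for every admissible $\gamma$,
\begin{equation}\label{eq:Fprimebound}
|\F'(\lambda)|\le C\kappa^5e^{\gamma|\lambda|}L\,.
\end{equation}
A first consequence is the estimate asked for in the concluding remarks of \cite{PS}.

\begin{corollary}\label{cor:schatten}
If $(\Lambda,\gamma)$ is admissible, then
\[
\tr\big[P(L\Lambda)(1-P(L\Lambda))\big]^\gamma\le\sum_ke^{-\gamma|s_k|}\le CL\ln(2N)\,.
\]
\end{corollary}

\begin{proof}
For real $\lambda\ge1$ we have $w_\lambda(s)-w_{-\lambda}(s)=\int_{-\lambda}^\lambda u(\tau-s)\dd\tau\ge c\,1(|s|\le\lambda)$. Choose an admissible $\gamma'<\gamma$. By \eqref{eq:Fprime} and \eqref{eq:Fprimebound},
\[
\#\{k:|s_k|\le\lambda\}\le C\lambda V+Ce^{\gamma'\lambda}L\,.
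\]
We multiply by $e^{-\gamma\lambda}$, sum over $\lambda\in\N$, and use $V\le CL\ln(2N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Choose an admissible $\gamma'<\min\{\gamma,1\}$. We define a function $\sigma$ and a signed measure $\nu$ on $\R$ by
\begin{align}
\sigma(s)&\coloneqq-\frac1{2\pi^3}\Big[\re\psi\Big(\frac12+\frac{is}{2\pi}\Big)+1+\gE\Big]\,,\label{eq:sigma}\\
\nu&\coloneqq\sum_k\delta_{s_k}-\big(V+L|\partial\Lambda|\sigma(s)\big)\dd s\,.
\end{align}
By Corollary \ref{cor:schatten}, $e^{-\gamma'|s|}$ is integrable with respect to $|\nu|$. By \eqref{eq:Fprime} and Lemma \ref{lem:digamma},
\[
\frac1L\int w_\lambda\dd\nu=\frac{\F'(\lambda)}L-\frac{|\partial\Lambda|}\pi\mathsf G'(\lambda)\,.
\]
This tends to $0$ for each $\lambda\in\Sigma$ by Theorem \ref{thm:limit}. It is bounded by $C\kappa^5e^{\gamma'|\lambda|}$, because \eqref{eq:Fprimebound} passes to the limit.

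We now write $f_*$ as a superposition of the functions $w_\lambda$, by a periodic version of the Helffer--Sj\"ostrand formula. Take $\zeta\in\mathsf C_c^\infty((-1,1))$ equal to $1$ near $0$, and put
\[
\tilde f(x+iy)\coloneqq\zeta(y)\sum_{j=0}^5f_*^{(j)}(x)\frac{(iy)^j}{j!}\,,\qquad\text{so that}\quad|\bar\partial\tilde f(x+iy)|\le C|y|^5e^{-\gamma|x|}\,.
\]
For $z=x+iy$ with $0<|y|<1$, let $\lambda(z)\coloneqq z-i\pi\operatorname{sgn}(y)\in\Sigma$. At this point $\kappa\le C/|y|$. The function $z\mapsto w_{\lambda(z)}(s)=(1-e^{s-z})^{-1}-(1+e^s)^{-1}$ is meromorphic in $|y|<1$ and bounded as $|x|\to\infty$. Its only pole there is $z=s$, which is simple with residue $1$. The Cauchy--Pompeiu formula yields
\begin{equation}\label{eq:HS}
f_*(s)=-\frac1\pi\iint\bar\partial\tilde f(z)\,w_{\lambda(z)}(s)\dd x\dd y\,.
\end{equation}
By \eqref{eq:wbound}, $|w_\lambda(s)|\le2\kappa e^{\gamma'(|\lambda|-|s|)}$. We may therefore integrate \eqref{eq:HS} against $\nu$ and exchange the integrals. Dominated convergence in $z$ then gives $\int f_*\dd\nu=o(L)$, that is,
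\[
\tr f(P(L\Lambda))=4\pi^2\mathsf I(f)\,V+L|\partial\Lambda|\int f_*(s)\sigma(s)\dd s+o(L)\,.
\]
Inserting \eqref{eq:var} and \eqref{eq:sigma}, we arrive at \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
For $f\in\mathcal T_\gamma$, the claim follows from Theorem \ref{thm:two} and \eqref{eq:W}. In general we may take $f$ real. For each $\delta>0$ there are $f^\pm\in\mathcal T_\gamma$ with $f^-\le f\le f^+$ and $\mathsf I(f^+-f^-)<\delta$. Indeed, take $f_*^\pm(s)=\pm C/\cosh(\gamma s)$ for large $|s|$, and use Riemann integrability on the remaining compact interval. As the trace is monotone in $f$, it remains to let $\delta\to0$.
\end{proof}

\section{General test functions: Norm estimates}\label{sec:norm}

Let $\lambda\in\Sigma$, let $a\colon\R^2\to[0,1]$ be measurable, and put $g\coloneqq e^{\lambda a/2}$. The argument of $e^{\lambda a}$ differs from $\im\lambda/2$ by at most $|\im\lambda|/2$. Hence
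\begin{equation}\label{eq:sector}
\re\big(e^{-i\im\lambda/2}\langle\varphi,e^{\lambda a}\varphi\rangle\big)\ge\kappa^{-1}\|g\varphi\|^2\qquad(\varphi\in\Lp^2)\,,
\end{equation}
and $Pe^{\lambda a}P$ is invertible on the range of $P$. Let $S=PSP$ be its inverse there, and put
\[
Q\coloneqq e^{\lambda a}S\,,\qquad\Pi\coloneqq gSg=g^{-1}Qg\,.
\]
These operators are idempotent and satisfy
\begin{equation}\label{eq:alg}
PQ=P\,,\qquad QP=Q\,,\qquad(1-Q)e^{\lambda a}P=0\,,\qquad(1-\Pi)gP=0\,.
\end{equation}
Moreover, $\partial_\lambda Q=(1-Q)aQ$, and $\Pi^*$ is the operator $\Pi$ for the parameter $\bar\lambda$. We also have
\begin{equation}\label{eq:Sbound}
\|S\|\le\kappa/\inf|g|^2\le M\,,\qquad\|\Pi\|\le\kappa\,.
\end{equation}
The first bound is immediate from \eqref{eq:sector}. For the second, apply \eqref{eq:sector} to $\varphi=Sg\xi$. Then $g\varphi=\Pi\xi$ and $|\langle\varphi,e^{\lambda a}\varphi\rangle|=|\langle\varphi,g\xi\rangle|\le\|g\varphi\|\|\xi\|$.

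Our main object is the function
\begin{equation}\label{eq:rho}
\rho_{\lambda,a}(x)\coloneqq q(x)-\frac1{4\pi}-\lambda\int\big(a(x)-a(y)\big)p(|x-y|)^2\dd y\,,\qquad q(x)\coloneqq e^{\lambda a(x)}\langle k_x,Sk_x\rangle\,.
\end{equation}
It is the particle density in the state tilted by $e^{\lambda a}$, minus its terms of order zero and one in $\lambda$. By \eqref{eq:PhP}, for $h\in\Lp^1\cap\Lp^\infty$,
\begin{equation}\label{eq:rhotr}
\int h\rho_{\lambda,a}\dd x=\tr Ph\big(Q-P-\lambda(1-P)aP\big)\,.
\end{equation}
If $r\mapsto a_r$ is a $\mathsf C^1$-path in $\Lp^1\cap\Lp^\infty$ with $0\le a_r\le1$, then differentiating \eqref{eq:F} and comparing with \eqref{eq:rhotr} gives
\begin{equation}\label{eq:path}
\partial_r\F(\lambda,a_r)=\lambda\int(\partial_ra_r)\,\rho_{\lambda,a_r}\dd x\,.
\end{equation}
Since magnetic translations commute with $P$, we have $\rho_{\lambda,a}(x+y)=\rho_{\lambda,a(\cdot+y)}(x)$.

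\subsection{Bounds that grow slowly in \texorpdfstring{$\lambda$}{lambda}}

The three lemmas of this subsection allow for test functions that are singular at $0$ and $1$.

\begin{lemma}\label{lem:local}
We have $|\rho_{\lambda,a}|\le CM$. For every $\varepsilon>0$ and every disk $D$ of radius $2$,
\[
\int_D|\rho_{\lambda,a}|\dd x\le C_\varepsilon\kappa M^\varepsilon\,.
\]
\end{lemma}

\begin{proof}
As $|\rho_{\lambda,a}-q|\le1+|\lambda|$, it suffices to consider $q$. By \eqref{eq:Sbound}, $|q|\le\kappa\sup|g|^2/\inf|g|^2\le M$.

For the second claim we may centre $D$ at the origin. By \eqref{eq:v}, $P$ maps $\Lp^2(\R^2)$ into the Sobolev space $\mathsf H^{2k}(D)$ with norm at most $C_k$. Hence the singular values obey $s_n(1_DP)\le C_kn^{-k}$, and therefore $s_n(1_D\Pi)\le\min\{\kappa,C_kM^2n^{-k}\}$. Summing over $n$ gives $\|1_D\Pi\|_1\le C_k\kappa M^{2/k}$ for $k\ge2$. Finally, $\int_Dhq\dd x=\tr(h1_D\Pi)$ for bounded $h$, so that $\int_D|q|\dd x\le\|1_D\Pi\|_1$.
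\end{proof}

We say that $a$ is \emph{smooth on the scale $R$} if $|\partial^\beta a|\le C_\beta R^{-|\beta|}$ for all multi-indices $\beta$. The constants in our estimates may depend on the numbers $C_\beta$.

\begin{lemma}\label{lem:point}
Let $a$ be smooth on a scale $R\in[1,d]$. Then, for every $\varepsilon>0$,
\[
|\rho_{\lambda,a}|\le C_\varepsilon\kappa M^\varepsilon R^{\varepsilon-1}\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:m1}, the last term of $\rho_{\lambda,a}$ is $\mathcal O(|\lambda|\ln(2R)/R)$. It remains to estimate $q(x)-1/(4\pi)$.

Let $n\ge3$, $\tau\ge1$ and $\eta\coloneqq\tau/R$. We claim that for $E\le1$ and $\tilde g\in\{g^{\pm1},\bar g^{\pm1}\}$,
\begin{equation}\label{eq:offdiag}
\big\|(H+1)\,1(H>E+\eta)\,\tilde g\,1(H\le E)\big\|\le C_nM\tau^{1-n}\,.
\end{equation}
This is a standard argument with iterated commutators, compare \cite[Section 2]{MZ}. Let $W_j\coloneqq1(H>E+\eta)\operatorname{ad}_H^j(\tilde g)\,1(H\le E)$, where $\operatorname{ad}_H\coloneqq[H,\cdot\,]$. Then $W_j=\int_0^\infty e^{-sH}W_{j+1}e^{sH}\dd s$, so $\|W_j\|\le\|W_{j+1}\|/\eta$. We have
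\[
[H,\tilde g]=-2i\nabla\tilde g\cdot v-\Delta\tilde g\,,\qquad[H,v_1]=2iBv_2\,,\qquad[H,v_2]=-2iBv_1\,.
\]
Hence $\operatorname{ad}_H^n(\tilde g)$ is a linear combination of terms $B^j(\partial^\beta\tilde g)v^\#$ with $j+|\beta|\ge n$. Since $B\le2/R$ and $|\partial^\beta\tilde g|\le C_\beta MR^{-|\beta|}$, \eqref{eq:v} gives $\|W_n\|\le C_nMR^{-n}$. Now $(H+1)W_0=W_1+W_0(H+1)$ has norm at most $(\eta+2)\eta^{-n}\|W_n\|$, and $\eta\le\tau$. This proves \eqref{eq:offdiag}.

Fix $x$. Let $\ell$ and $m$ be the integral kernels of $1(H\le1-\eta)$ and $1(1-\eta<H\le1+\eta)$, with the second variable set to $x$. By \eqref{eq:dos} and \eqref{eq:shell},
\[
\langle\ell,m\rangle=0\,,\qquad\|m\|^2\le\eta\,,\qquad0\le1/(4\pi)-\|\ell\|^2\le\eta\,.
\]
For $\varphi$ in the range of $P$,
\[
\big\langle g(x)k_x-Pg(\ell+m),\varphi\big\rangle=\big(1(H>1+\eta)\bar g\varphi\big)(x)\,.
\]
So \eqref{eq:offdiag} with $E=1$ yields $\|g(x)k_x-Pg(\ell+m)\|\le C_nM\tau^{1-n}$, and the same holds for $\bar g$. It follows that
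\[
q(x)=\big\langle\bar g(x)k_x,Sg(x)k_x\big\rangle=\big\langle\ell+m,\Pi(\ell+m)\big\rangle+\mathcal O(M^3\tau^{1-n})\,.
\]
By \eqref{eq:alg}, $(1-\Pi)\ell=(1-\Pi)g(1-P)g^{-1}\ell$. By \eqref{eq:offdiag} with $E=1-\eta$, this vector has norm $\mathcal O(M^2\tau^{1-n})$, and so does $(1-\Pi^*)\ell$. Therefore
\[
q(x)=\|\ell\|^2+\langle m,\Pi m\rangle+\mathcal O(M^3\tau^{2-n})=\frac1{4\pi}+\mathcal O\big(\kappa\tau/R+M^3\tau^{2-n}\big)\,.
\]
We choose $\tau=(M^3R)^{1/(n-2)}$ with $n$ large.
\end{proof}

\begin{lemma}\label{lem:direct}
If $a$ is integrable, then
\[
|\F(\lambda,a)|\le C\kappa^4|\lambda|^2\iint|a(x)-a(y)|^2e^{|\lambda||a(x)-a(y)|}\,p(|x-y|)^2\dd x\dd y\,.
\]
\end{lemma}

\begin{proof}
Both $\F$ and $\partial_\lambda\F$ vanish at $\lambda=0$. The logarithm in \eqref{eq:F} has the derivative $\tr PaQ$, and so
\[
\partial_\lambda^2\F(\lambda,a)=\tr\Pi a(1-\Pi)a\Pi-\tr Pa(1-P)aP\,.
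\]
From \eqref{eq:alg} and $gPg^{-1}\Pi=\Pi$ we get $(1-\Pi)a\Pi=(1-\Pi)g[a,P]g^{-1}\Pi$. By \eqref{eq:Sbound}, $\|(1-\Pi)a\Pi\|_2^2$ is at most $4\kappa^4$ times the double integral in the claim. Taking adjoints gives the same bound for $\Pi a(1-\Pi)$. These bounds hold along the segment from $0$ to $\lambda$, and we integrate twice.
\end{proof}

\subsection{The cancellation on large scales}

The bound of Lemma \ref{lem:point} is not integrable in $R$. We now gain a power of $R$, at the price of a power of $M$. The next lemma provides an operator that is almost triangular with respect to $P$ and almost commutes with slowly varying functions.

\begin{lemma}\label{lem:split}
Let $1\le R\le T$, and let $h$ be smooth on the scale $R$ and supported in $D_R(0)$. Then there is a Hilbert--Schmidt operator $Z$ such that
\begin{align}
PZ(1-P)&=Ph(1-P)\,,\label{eq:Z1}\\
\|(1-P)ZP\|_1&\le C\ln(2T)\,R^2/T\,,\label{eq:Z2}\\
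\int\Big(\int|x-y|^2|Z(y,x)|^2\dd y\Big)^{1/2}\dd x&\le C\ln(2T)\,T^2\,.\label{eq:Z3}
\end{align}
\end{lemma}

\begin{proof}
Fix a smooth function $\vartheta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
\[
m(E)\coloneqq\vartheta(TE)-\vartheta(E-2)\eqqcolon\int\hat m(t)e^{itE}\dd t\,.
\]
Then $m$ vanishes outside $(0,3)$ and equals $1$ on $[1/T,2]$. The function $\hat m$ is bounded, and $it\hat m(t)=\widehat{\vartheta'}(t/T)-e^{-2it}\widehat{\vartheta'}(t)$. Hence
\begin{equation}\label{eq:mhat}
\int|\hat m(t)|(1+|t|/T)^3\dd t\le C\ln(2T)\,.
\end{equation}
Fix also $\chi\in\mathsf C_c^\infty((-1,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. We define
\[
Z_t\coloneqq e^{itH}\chi(H)he^{-itH}\,,\qquad Z\coloneqq Z_0-\int\hat m(t)Z_t\dd t\,.
\]
On the Hilbert--Schmidt class, left and right multiplication by $H$ are commuting self-adjoint operators $H_{\mathrm l}$ and $H_{\mathrm r}$, and $Z=(1-m(H_{\mathrm l}-H_{\mathrm r}))Z_0$.

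On the block $PZ_0(1-P)$ we have $H_{\mathrm l}<H_{\mathrm r}$, where $m$ vanishes. This proves \eqref{eq:Z1}. On the block $(1-P)Z_0P$ we have $0\le H_{\mathrm r}\le1<H_{\mathrm l}\le2$. There, $1-m$ vanishes unless $H_{\mathrm l}-H_{\mathrm r}<1/T$. With $P'\coloneqq1(|H-1|\le1/T)$, it follows that $(1-P)ZP=(1-P)P'ZP'P$. By \eqref{eq:dos} and \eqref{eq:shell},
\[
\|P'Z_tP'\|_1\le\big\||h|^{1/2}P'\big\|_2^2\le CR^2/T\,.
\]
Together with \eqref{eq:mhat}, this proves \eqref{eq:Z2}.

For \eqref{eq:Z3}, let $w(x)\coloneqq1+|x|^2/T^2$, so that $\|1/w\|_{\Lp^2}=\sqrt\pi\,T$. By the Cauchy--Schwarz inequality and \eqref{eq:mhat}, it suffices to show
\begin{equation}\label{eq:weighted}
\big\|[x_j,Z_t]w\big\|_2\le CT(1+|t|/T)^3\qquad(j=1,2)\,.
\end{equation}
We compute on the Schwartz space, which all operators involved leave invariant. With $J\coloneqq\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, the Heisenberg equations have the solution
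\[
e^{-itH}ve^{itH}=e^{2BtJ}v\,,\qquad X\coloneqq e^{-itH}xe^{itH}=x+\Gamma(t)v\,,\qquad\Gamma(t)\coloneqq-2\int_0^te^{2BsJ}\dd s\,.
\]
Here $\|\Gamma(t)\|\le2|t|$, and the derivatives of $\Gamma$ are bounded uniformly in $B$. From $[x_j,e^{isH}]=e^{isH}(\Gamma(s)v)_j$ we get
\[
[x_j,\chi(H)]=\sum_k\chi_{jk}(H)v_k\,,\qquad\chi_{jk}(E)\coloneqq\int\hat\chi(s)\Gamma_{jk}(s)e^{isE}\dd s\,,
\]
and the $\chi_{jk}$ are Schwartz functions, uniformly in $B$. Thus
\[
e^{-itH}[x_j,Z_t]we^{itH}=\Big(\sum_k\chi_{jk}(H)(e^{2BtJ}v)_k\,h-i\chi(H)(\Gamma(t)\nabla h)_j\Big)\Big(1+\frac{X_1^2+X_2^2}{T^2}\Big)\,.
\]
We expand this product and move all factors $v_k$ to the left of the functions of $x$. The result is a bounded number of terms $\varphi(H)v^\#\tilde h$. Here $\varphi\in\{\chi,\chi_{jk}\}$, the product $v^\#$ has at most three factors, and $\tilde h$ is supported in $D_R(0)$ with $|\tilde h|\le C(1+|t|/R)(1+|t|/T)^2$. By \eqref{eq:v},
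\[
\|\varphi(H)v^\#\tilde h\|_2\le\|\varphi(H)v^\#(H+1)\|\,\|(H+1)^{-1}\tilde h\|_2\le C(R+|t|)(1+|t|/T)^2\,,
\]
which implies \eqref{eq:weighted}.
\end{proof}

\begin{proposition}\label{prop:key}
Let $R\ge1$. Let $a$ and $h$ be smooth on the scale $R$, with $a$ integrable and $h$ supported in a disk of radius $R$. Then
\[
\Big|\int h\rho_{\lambda,a}\dd x\Big|\le CM^9R^{6/7}\,.
\]
\end{proposition}

\begin{proof}
We may centre the disk at the origin. Put $Y^+\coloneqq(1-Q)aQ$ and $Y^-\coloneqq Qa(1-Q)$, and let $Y_0^\pm$ be their values at $\lambda=0$. These operators and $Q-P=[e^{\lambda a},P]S$ are Hilbert--Schmidt, because $a\in\Lp^2$. By \eqref{eq:rhotr}, the integral in the claim vanishes at $\lambda=0$, and its derivative in $\lambda$ is $\tr Ph(Y^+-Y_0^+)$. Since $|\lambda|\le M$, and $M$ increases along rays from the origin, it suffices to bound this trace by $CM^8R^{6/7}$.

Take $Z$ from Lemma \ref{lem:split}. By \eqref{eq:alg}, $Y^+=(1-P)Y^+P$, so \eqref{eq:Z1} gives $\tr PhY^+=\tr ZY^+$. As $Y^+=[a,Q]+Y^-$, we obtain
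\begin{equation}\label{eq:key1}
\tr Ph(Y^+-Y_0^+)=\tr[Z,a](Q-P)+\tr ZY^--\tr ZY_0^-\,.
\end{equation}
Next, $Y^-=e^{\lambda a}SY^-$ and $Y^-e^{\lambda a}P=0$. Commuting $Z$ with $e^{\lambda a}$ therefore gives
\begin{equation}\label{eq:key2}
\tr ZY^-=\tr[Z,e^{\lambda a}]e^{-\lambda a}Y^-+\tr Y^-e^{\lambda a}(1-P)ZPS\,.
\end{equation}
By \eqref{eq:Z2}, the last term of \eqref{eq:key2} and $\tr ZY_0^-$ are $\mathcal O(M^6\ln(2T)R^2/T)$.

For the two commutator terms we use the norm $\|A\|_{2,\infty}$ of an operator $A$ from $\Lp^2$ to $\Lp^\infty$. It is the essential supremum of $\|A(x,\cdot)\|_{\Lp^2}$. If $\varphi$ is bounded and Lipschitz and $A$ is Hilbert--Schmidt, then the Cauchy--Schwarz inequality in $y$ and \eqref{eq:Z3} yield
\begin{equation}\label{eq:key3}
\begin{split}
|\tr[Z,\varphi]A|&\le\iint|Z(y,x)|\,|\varphi(x)-\varphi(y)|\,|A(x,y)|\dd y\dd x\\
&\le C\ln(2T)\,T^2\,\|\nabla\varphi\|_{\Lp^\infty}\|A\|_{2,\infty}\,.
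\end{split}
\end{equation}
We have $|e^{\lambda a(x)}-e^{\lambda a(y)}|\le M^2|a(x)-a(y)|$ and $|a(x)-a(y)|\le C\min\{1,|x-y|/R\}$. Hence \eqref{eq:m2} gives
\[
\|[a,P]\|_{2,\infty}\le CR^{-1/2}\,,\qquad\|Q-P\|_{2,\infty}\le\|[e^{\lambda a},P]\|_{2,\infty}\|S\|\le CM^3R^{-1/2}\,.
\]
From $Y^-=([P,a]+[Q-P,a])(1-Q)$ we then get $\|Y^-\|_{2,\infty}\le CM^5R^{-1/2}$. By \eqref{eq:key3}, the commutator terms in \eqref{eq:key1} and \eqref{eq:key2} are $\mathcal O(M^8\ln(2T)T^2R^{-3/2})$. In total,
\[
|\tr Ph(Y^+-Y_0^+)|\le CM^8\ln(2T)\big(T^2R^{-3/2}+R^2/T\big)\,.
\]
For $T=R^{7/6}$, this is at most $CM^8R^{5/6}\ln(2R)\le CM^8R^{6/7}$.
\end{proof}

\section{General test functions: Proof of Theorem \ref{thm:bound}}\label{sec:bound}

Fix a radial function $\phi\in\mathsf C_c^\infty(D_1(0))$ with $\phi\ge0$ and $\int\phi=1$. Let $\phi_r\coloneqq r^{-2}\phi(\cdot/r)$. For a unit vector $n$ and a measurable set $E$ we put
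\[
h_{n,r}(x)\coloneqq\frac{x\cdot n}r\,\phi_r(x)\,,\qquad\theta_r(E,n)\coloneqq-\int h_{n,r}\,\rho_{\lambda,1_E*\phi_r}\dd x\,.
\]
Both $r^2h_{n,r}$ and $1_E*\phi_r$ are smooth on the scale $r$, with constants that depend only on $\phi$. If $|E|<\infty$, then Lemmas \ref{lem:local} and \ref{lem:point} and Proposition \ref{prop:key} give
\begin{align}
|\theta_r(E,n)|&\le C_\varepsilon\min\{M,\kappa M^\varepsilon r^{-2}\}&&\text{if }r\le1\,,\label{eq:t1}\\
|\theta_r(E,n)|&\le C_\varepsilon\kappa M^\varepsilon\min\{r,d\}^{\varepsilon-1}&&\text{if }r\ge1\,,\label{eq:t2}\\
|\theta_r(E,n)|&\le CM^9r^{-8/7}&&\text{if }r\ge1\,.\label{eq:t3}
\end{align}
The next lemma writes $\F$ as an integral over the boundary.

\begin{lemma}\label{lem:boundary}
Let $\Omega$ have finite measure and finite perimeter. Put $a_r\coloneqq1_\Omega*\phi_r$ and $a_0\coloneqq1_\Omega$. Then, for all $R\ge0$,
\[
\F(\lambda,a_R)=\lambda\int_{\partial^*\Omega}\int_R^\infty\theta_r(\Omega-y,n(y))\dd r\dd\mathcal H(y)\,.
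\]
\end{lemma}

\begin{proof}
From $\partial_r\phi_r=-\operatorname{div}(x\phi_r/r)$ and $\nabla1_\Omega=-n\,\mathcal H|_{\partial^*\Omega}$ we get
\[
\partial_ra_r(x)=\int_{\partial^*\Omega}h_{n(y),r}(x-y)\dd\mathcal H(y)\,.
\]
By \eqref{eq:path} and the covariance of $\rho$ under translations,
\[
\partial_r\F(\lambda,a_r)=-\lambda\int_{\partial^*\Omega}\theta_r(\Omega-y,n(y))\dd\mathcal H(y)\,.
\]
By \eqref{eq:t1} and \eqref{eq:t3}, the integrand is absolutely integrable in $(r,y)$. As $r\to\infty$, we have $\|a_r\|_{\Lp^2}\to0$, and Lemma \ref{lem:direct} gives $\F(\lambda,a_r)\to0$. As $r\to0$, formula \eqref{eq:path} for the straight path and Lemma \ref{lem:local} give $|\F(\lambda,a_r)-\F(\lambda,a_0)|\le CM^2\|a_r-a_0\|_{\Lp^1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\Omega\coloneqq L\Lambda$ and $0<\varepsilon<1/71$. With a large constant $C_0$ we put
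\[
R\coloneqq\min\{M^{70},\,C_0d(1+|\lambda|)\}\,,
\]
and we treat the ranges $r\ge R$, $1\le r\le R$ and $r\le1$ in turn.

If $R=M^{70}$, then Lemma \ref{lem:boundary} and \eqref{eq:t3} give $|\F(\lambda,a_R)|\le CM^{10}R^{-1/7}L=CL$. Otherwise we have $d<\infty$ and, if $C_0$ is large enough, $|\lambda||a_R(x)-a_R(y)|\le c|x-y|/d$ with $c$ from \eqref{eq:mexp}. Furthermore,
\[
\|a_R-a_R(\cdot+z)\|_{\Lp^2}^2\le|z|^2\|\nabla a_R\|_{\Lp^\infty}\|\nabla a_R\|_{\Lp^1}\le C|z|^2L/R\,.
\]
Lemma \ref{lem:direct} and \eqref{eq:mexp} then give $|\F(\lambda,a_R)|\le C\kappa^4|\lambda|L$.

For $1\le r\le R$ we have $\min\{r,d\}\ge r/(C_0(1+|\lambda|))$. So Lemma \ref{lem:boundary} and \eqref{eq:t2} give
\[
|\F(\lambda,a_1)-\F(\lambda,a_R)|\le C_\varepsilon(1+|\lambda|)^2\kappa M^\varepsilon R^\varepsilon L\le C_\varepsilon(1+|\lambda|)^2\kappa M^{71\varepsilon}L\,.
\]

Only the range $r\le1$ distinguishes the two conditions. Under Condition A, the function $a_0-a_1$ vanishes outside $CL$ disks of radius $2$. Formula \eqref{eq:path} for the straight path and Lemma \ref{lem:local} yield
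\[
|\F(\lambda,a_0)-\F(\lambda,a_1)|\le C_\varepsilon|\lambda|\kappa M^\varepsilon L\,.
\]
Under Condition B, Lemma \ref{lem:boundary} and \eqref{eq:t1} yield
\[
|\F(\lambda,a_0)-\F(\lambda,a_1)|\le C_\varepsilon|\lambda|L\int_0^\infty\min\{M,\kappa M^\varepsilon r^{-2}\}\dd r\le C_\varepsilon|\lambda|(\kappa M^{1+\varepsilon})^{1/2}L\,.
\]
We insert $M=\kappa e^{|\lambda|}$ and choose $\varepsilon$ small in terms of $\gamma$.
\end{proof}

\section{General test functions: Proof of Theorem \ref{thm:limit}}\label{sec:limit}

By Theorem \ref{thm:bound}, the holomorphic functions $\F(\cdot,1_{L\Lambda})/L$ are locally bounded on $\Sigma$. By Vitali's theorem, it suffices to prove convergence for real $\lambda<0$. We fix such a $\lambda$.

\subsection{Existence of a universal coefficient}

\begin{lemma}\label{lem:blowup}
There is a number $\Theta(\lambda)$ with the following property. Let $d_j\to\infty$, and let $E_j$ be sets of finite measure that converge locally in measure to a half-plane $E=\{x:x\cdot n<0\}$. Then, with $\theta_r(E_j,n)$ computed for $d=d_j$,
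\[
\lim_{j\to\infty}\lambda\int_0^\infty\theta_r(E_j,n)\dd r=\Theta(\lambda)\,.
\]
\end{lemma}

\begin{proof}
Fix $r>0$. Objects with the index $j$ belong to $d_j$ and $a_j\coloneqq1_{E_j}*\phi_r$, and those without an index to $d=\infty$ and $a\coloneqq1_E*\phi_r$.

By Proposition \ref{prop:kernel}, $k_{x,j}\to k_x$ pointwise. All these functions have the same norm, so they converge in $\Lp^2$. Hence $P_j\to P$ weakly, and thus strongly, as these are orthogonal projections. Moreover, $a_j\to a$ pointwise. The operators $P_je^{\lambda a_j}P_j+1-P_j$ therefore converge strongly. Their inverses are uniformly bounded, so $S_j\to S$ strongly. Now \eqref{eq:rho} shows that $\rho_{\lambda,a_j}\to\rho_{\lambda,a}$ pointwise, and the convergence is bounded by Lemma \ref{lem:local}. Hence $\theta_r(E_j,n)\to\theta_r(E,n)$.

By \eqref{eq:t1} and \eqref{eq:t3}, dominated convergence applies to the integral over $r$. The limit does not depend on $n$, since $\phi$ and $P$ are invariant under rotations.
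\end{proof}

By Lemma \ref{lem:boundary},
\[
\frac{\F(\lambda,1_{L\Lambda})}L=\int_{\partial^*\Lambda}\lambda\int_0^\infty\theta_r\big(L(\Lambda-y),n(y)\big)\dd r\dd\mathcal H(y)\,.
\]
The inner integral is bounded uniformly in $y$, $L$ and $d$. By \eqref{eq:blowup} and Lemma \ref{lem:blowup}, the right-hand side tends to $|\partial\Lambda|\Theta(\lambda)$ as $L,d\to\infty$. It remains to show that $\Theta(\lambda)=\mathsf G(\lambda)/\pi$.

\subsection{Evaluation of the coefficient}

Let $d=\infty$, and consider the rectangles $\Omega_{\ell,m}\coloneqq(0,\ell)\times(0,m)$. We parametrise each side affinely by $(0,1)$. Seen from a boundary point with a fixed parameter, $\Omega_{\ell,m}$ tends to a half-plane as $\ell,m\to\infty$. So Lemmas \ref{lem:boundary} and \ref{lem:blowup} also give
\begin{equation}\label{eq:rect}
\Theta(\lambda)=\lim_{\ell,m\to\infty}\frac{\F(\lambda,1_{\Omega_{\ell,m}})}{2(\ell+m)}\,.
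\end{equation}
Here $\F(\lambda,1_\Omega)=\tr f_\lambda(P(\Omega))$ with $f_\lambda(t)\coloneqq\ln(1+(e^\lambda-1)t)-\lambda t-\frac{\lambda^2}2t(1-t)$.

Let $\mathcal K_s$ be the operator on $\Lp^2((0,s))$ with the kernel $\sin(x-y)/(\pi(x-y))$. We claim that
\begin{equation}\label{eq:strip}
\lim_{m\to\infty}\frac1m\tr f(P(\Omega_{\ell,m}))=\frac1{2\pi}\int_{-1}^1\tr f\big(\mathcal K_{\ell\sqrt{1-k^2}}\big)\dd k
\end{equation}
whenever $f(t)/t$ extends continuously to $[0,1]$ and $f(0)=0$. For $f(t)=t^n$, the trace is the integral over $\Omega_{\ell,m}^n$ of a cyclic product of kernels. The bound $|p(|z|)|\le C(1+|z_2|)^{-3/2}$ is integrable in $z_2$. By dominated convergence, the integral over the second coordinates, divided by $m$, tends to an $n$-fold convolution evaluated at $0$. The Fourier transform of $p(|z|)$ in $z_2$ is $1(|k|<1)\sin(\sqrt{1-k^2}\,z_1)/(\pi z_1)$, and \eqref{eq:strip} follows for $f(t)=t^n$. For general $f$ we approximate $f(t)/t$ uniformly by polynomials and use $\tr P(\Omega_{\ell,m})=\ell m/(4\pi)$ and $\tr\mathcal K_s=s/\pi$.

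The theorem of Basor and Widom \cite{BW} (see also \cite[Section 1]{BDIK}) states that, for fixed $\lambda<0$ and $s\to\infty$,
\[
\ln\det\big(1+(e^\lambda-1)\mathcal K_s\big)=\frac{\lambda s}\pi+\frac{\lambda^2}{2\pi^2}\ln(2s)+2\ln\Big[G\Big(1+\frac{i\lambda}{2\pi}\Big)G\Big(1-\frac{i\lambda}{2\pi}\Big)\Big]+o(1)\,,
\]
where $G$ is the Barnes function. By the product formula for $G$ \cite[(5.17.3)]{DLMF}, the last logarithm equals $\mathsf G(\lambda)+(1+\gE)\lambda^2/(4\pi^2)$. The number variance of the sine kernel is \cite[Section 16.1]{Meh}
\[
\tr\mathcal K_s(1-\mathcal K_s)=\pi^{-2}\big(\ln(2s)+1+\gE\big)+o(1)\,.
\]
Hence $\tr f_\lambda(\mathcal K_s)\to2\mathsf G(\lambda)$. As $|\tr f_\lambda(\mathcal K_s)|\le C_\lambda s$, this trace is bounded on $(0,\infty)$. In \eqref{eq:rect} we let first $m\to\infty$ and then $\ell\to\infty$, and we find
\[
\Theta(\lambda)=\frac12\cdot\frac1{2\pi}\int_{-1}^12\mathsf G(\lambda)\dd k=\frac{\mathsf G(\lambda)}\pi\,.
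\]
This completes the proof of Theorem \ref{thm:limit}.\qed

\appendix
\section{Two integral identities}

\begin{lemma}\label{lem:bessel}
We have $\lim_{X\to\infty}\big(\pi\int_0^XJ_1(r)^2\dd r-\ln(X)\big)=\gE+3\ln(2)-2$.
\end{lemma}

\begin{proof}
The limit exists because $\pi J_1(r)^2=(1-\sin(2r))/r+\mathcal O(r^{-2})$. By Abel summation, it equals the limit of $\pi\int_0^\infty r^{-s}J_1(r)^2\dd r-1/s$ as $s\downarrow0$. The Weber--Schafheitlin formula \cite[(10.22.57)]{DLMF} gives
\[
\pi\int_0^\infty\frac{J_1(r)^2}{r^s}\dd r=\frac{\pi\,\Gamma(s)\,\Gamma(\frac{3-s}2)}{2^s\,\Gamma(\frac{1+s}2)^2\,\Gamma(\frac{3+s}2)}=\frac1s-\gE-\ln(2)-\psi(\tfrac12)-\psi(\tfrac32)+\mathcal O(s)\,.
\]
It remains to insert $\psi(1/2)=-\gE-2\ln(2)$ and $\psi(3/2)=\psi(1/2)+2$.
\end{proof}

\begin{lemma}\label{lem:digamma}
With $\sigma$ from \eqref{eq:sigma}, we have $\int w_\lambda(s)\sigma(s)\dd s=\mathsf G'(\lambda)/\pi$ for all $\lambda\in\Sigma$.
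\end{lemma}

\begin{proof}
The function $\sigma$ grows logarithmically. So both sides are holomorphic in $\Sigma$, and both vanish at $0$. It suffices to show that $(u*\sigma)(\lambda)=\mathsf G''(\lambda)/\pi$ for real $\lambda$. Gauss's formula for $\psi$ and the Fourier transform of $u$ read
\begin{align*}
\re\psi\Big(\frac12+\frac{is}{2\pi}\Big)+\gE&=\int_0^\infty\Big[\frac1{e^\tau-1}-\frac{\cos(s\tau/(2\pi))}{2\sinh(\tau/2)}\Big]\dd\tau\,,\\
\int u(\lambda-s)\cos\Big(\frac{s\tau}{2\pi}\Big)\dd s&=\frac{\tau\cos(\lambda\tau/(2\pi))}{2\sinh(\tau/2)}\,.
\end{align*}
The function $1/(e^\tau-1)-\tau/(4\sinh^2(\tau/2))$ is the derivative of $\tau/(e^\tau-1)$, so its integral over $(0,\infty)$ is $-1$. With $1/(4\sinh^2(\tau/2))=\sum_{n\ge1}ne^{-n\tau}$ we conclude that
\begin{align*}
-2\pi^3(u*\sigma)(\lambda)&=\int_0^\infty\frac{\tau\big(1-\cos(\lambda\tau/(2\pi))\big)}{4\sinh^2(\tau/2)}\dd\tau\\
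&=\sum_{n=1}^\infty\Big[\frac1n-\re\frac n{(n+i\lambda/(2\pi))^2}\Big]=-2\pi^2\mathsf G''(\lambda)\,.\qedhere
\end{align*}
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The number $1/2$ in Condition B cannot be lowered. Let $\Lambda$ be the union over $j\ge3$ of the disks of radius $r_j\coloneqq1/(j\ln^2(j))$ about $(4^j,0)$. It has finite measure and finite perimeter. Fix $L$ and $d$. Let $\varphi_j$ be the normalised indicator function of $D_{Lr_j}(0)$, moved by a magnetic translation to the $j$th disk of $L\Lambda$. Then $\langle\varphi_i,P\varphi_j\rangle=\pi L^2r_ir_j\,c_{ij}$, where $c_{jj}\to1/(4\pi)$ and $|c_{ij}|\le C_{L,d}2^{-\max\{i,j\}}$ for $i\ne j$. For large $j_0$, the matrix $(c_{ij})_{i,j>j_0}$ is therefore bounded below by $1/(8\pi)$. By the min-max principle, the $k$th eigenvalue of $P(L\Lambda)$ is at least $L^2r_{j_0+k}^2/8$. Thus $\tr h_\alpha(P(L\Lambda))=\infty$ for every $\alpha<1/2$. We have not decided the case $\gamma=1/2$.

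\item Lemma \ref{lem:blowup} and its proof remain valid for a constant sequence $d_j=d<\infty$, with a coefficient that depends on $d$. In that case $V/L\to|\partial\Lambda|\int_0^\infty2r^2p(r)^2\dd r$ by \eqref{eq:Vint}. Formula \eqref{eq:HS} then shows that, for fixed $B>0$ and $f\in\mathcal T_\gamma$, the quotient $\tr f(P_B(L\Lambda))/(L|\partial\Lambda|)$ has a limit that does not depend on $\Lambda$. Hence the strict area-law of \cite{LSS21} extends from smooth domains to all admissible pairs.

\item We do not know how far the smoothness of $f$ inside $(0,1)$ can be reduced in Theorem \ref{thm:two}. For functions that are merely H\"older-continuous we obtain only the leading term \eqref{eq:conj}. Non-constant fields are not covered either, since we use the explicit time evolution and the bound \eqref{eq:shell}.
\end{enumerate}

\end{document}
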